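# A short proof of the rate of $\mathbb F$-convergence to a closed Ricci shrinker

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Ma and Zhang proved that a Ricci flow with a smooth closed tangent flow, rescaled by $\lambda$, lies within $\mathbb F$-distance $C|\log\lambda|^{-\beta}$ of that tangent flow. We give a short proof. A single Duhamel inequality for the drift heat semigroup of the shrinker controls both the conjugate heat kernels and the reference measure, for blow-ups and blow-downs alike. The proof applies to every conjugate heat flow and makes the dependence on the time interval explicit.

## 1. Introduction

### Setting

Let $g_t$ be a Ricci flow on a closed connected manifold $M^n$. It is defined either on $(-\infty,0]$ (the *ancient case*) or on $[-T,0)$ with a singularity at $0$ (the *singular case*).

A *conjugate heat flow* is a family of probability measures $\mu_t$ whose densities solve the conjugate heat equation. Thus, for every smooth $w(x,t)$,
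$$\frac d{dt}\int w\,d\mu_t=\int(\partial_t-\Delta_{g_t})w\,d\mu_t. \tag{1}$$
The conjugate heat kernel $\nu_{x,t';t}$ is the conjugate heat flow that tends to $\delta_x$ as $t\uparrow t'$. We write $g^\lambda_t=\lambda^2g_{t/\lambda^2}$ and $\mu^\lambda_t=\mu_{t/\lambda^2}$.

Take two pairs $(g^j,\mu^j)$, $j=1,2$, over an interval $I$, and let $J\subset I$. Bamler's distance $\operatorname{dist}^J_{\mathbb F}$ [B1] is the infimum of the $r>0$ for which there exist

- a measurable set $N\subset I\setminus J$ with $|N|\le r^2$, and
- for each $t\in I\setminus N$, a coupling $q_t$ of $\mu^1_t,\mu^2_t$ and isometric embeddings of the two time-$t$ slices into a metric space $Z_t$,

such that
$$\int W_1^{Z_t}\big(\nu^1_{x,t';t},\nu^2_{y,t';t}\big)\,dq_{t'}(x,y)\le r\qquad\text{for all }t\le t'\text{ in }I\setminus N. \tag{2}$$
Here $W_1$ is the $1$-Wasserstein distance.

Our hypothesis is that of [CMZ2, Theorems 1.1 and 1.2].

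> **(H)** In the ancient case, the pointed Nash entropy at some point is bounded below, and one tangent flow at infinity is a smooth closed Ricci flow. In the singular case, one tangent flow at $t=0$, taken with respect to a singular conjugate heat kernel, is a smooth closed Ricci flow.

The tangent flow is the $\mathbb F$-limit of the rescalings by $\lambda_i=\tau_i^{-1/2}$, where $\tau_i\nearrow\infty$ or $\tau_i\searrow0$ respectively.

### Quoted results

Besides Perelman's monotonicity formula [P] and textbook estimates, we use two results. Both are also inputs to [CMZ2]. The first is qualitative, and the second concerns a single metric rather than a flow.

**(B) Bamler** [B2, Theorems 2.5, 2.18, 2.37, 2.40]. Under (H), the tangent flow is the canonical flow of a shrinker $(M,g_o,f_o)$, and the convergence to it is smooth.

Explicitly, $\operatorname{Ric}_{g_o}+\nabla^2f_o=\frac12g_o$, and $m=(4\pi)^{-n/2}e^{-f_o}dg_o$ is a probability measure. If $\Phi_s$ is the flow of $\nabla f_o$, the tangent flow is
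$$g^o_t=|t|\,\Phi^*_{-\log|t|}g_o,\qquad \mu^o_t=\Phi^*_{-\log|t|}m .$$
We need two consequences of smooth convergence:

- there are diffeomorphisms $\chi_i$ with $\chi_i^*(\tau_i^{-1}g_{-\tau_i})\to g_o$ in $C^\infty$;
- $|t|\max|\mathrm{Rm}_{g_t}|\to\max|\mathrm{Rm}_{g_o}|$ uniformly for $t\in[-e\tau_i,-\tau_i]$ as $i\to\infty$.

**(SW) Sun–Wang** [SW, Lemmas 2.2 and 3.1]. Let $\boldsymbol\mu(g)$ be Perelman's entropy at scale $1$. There is an open $C^{k,\gamma}$-neighbourhood $\mathcal U$ of $g_o$, with $k\gg1$, on which the minimizer $f_g\in C^{k,\gamma}$ of $\boldsymbol\mu(g)$ is unique and analytic in $g$, with $f_{g_o}=f_o$. Moreover, for some $\alpha\in[\frac12,1)$ and all $g\in\mathcal U$,
$$|\boldsymbol\mu(g)-\boldsymbol\mu(g_o)|^\alpha\le C\|S_g\|_2,\qquad S_g:=\operatorname{Ric}_g+\nabla_g^2f_g-\tfrac12g .$$
The $L^2$-norm is taken with respect to $g$ and the measure $(4\pi)^{-n/2}e^{-f_g}dg$.

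### The theorem

**Theorem 1.** *Assume (H), and let $0<\beta<\frac{1-\alpha}{2\alpha-1}$ (any $\beta>0$ if $\alpha=\frac12$). There are constants $C$, depending only on the shrinker and $\beta$, and $\sigma_0$, depending also on the flow, with the following property. For every conjugate heat flow $(\mu_t)_{t<0}$ and every $A>1$,*
$$\operatorname{dist}_{\mathbb F}^{[-A,-1/A]}\big((g^\lambda,\mu^\lambda),(g^o,\mu^o)\big)\le C\sqrt A\,|\log\lambda|^{-\beta}$$
*whenever $|\log\lambda|\ge\max\{\sigma_0,\log A\}$, with $\lambda<1$ in the ancient case and $\lambda>1$ in the singular case.*

We prove this for the flows over $I=[-A,0)$. Restricting them to $I=[-A,-1/A]$, as in [CMZ2], can only decrease the distance. So Theorem 1 contains both main theorems of [CMZ2], with the same range of exponents as the proof given there.

### Previous work and what is new

Sun and Wang [SW] used their inequality to prove polynomial convergence of the modified Ricci flow. Chan, Ma and Zhang [CMZ1] deduced that smooth closed tangent flows are unique, with a logarithmic rate for the metrics. Finer asymptotics for the metrics are due to Choi and Lai [CL] for integrable shrinkers and to Li [L] in general.

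The $\mathbb F$-distance also involves heat kernels and a reference measure. Its rate was obtained in [CMZ2], which is the only proof I know of. That proof starts from [CMZ1] and has four further parts:

1. a comparison of heat kernels, using integral bounds that come from the Nash entropy;
2. an $L^2$ analysis of the reference density, using Gaussian bounds, a Poincaré inequality, and different ODE arguments in the two cases;
3. estimates for the linearization of $g\mapsto f_g$;
4. the stability theorem for Ricci flow of [BGI].

The new point is that the single inequality (6) below replaces all four. It compares the flow with the soliton directly in a moving gauge, so no stability theorem is needed. It also contracts, so the reference measure forgets its terminal value and its density never has to be estimated. This is why $\mu$ can be arbitrary.

The method behind (6) is the generator comparison familiar from Stein's method ([Ba]; see [T] for manifolds), combined with the Bakry–Émery gradient estimate [BE]. The passage from the heat equation on a soliton to the drift heat equation is standard (see [M]). So is the gluing of time slices, which follows [B1, CMZ2].

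Section 3 is the known Łojasiewicz argument of [SW, CMZ1], arranged to treat both cases at once. We include it so that no result of [CMZ1] or [CMZ2] is used.

## 2. Comparison with the soliton

In this section, norms, $\nabla$, the distance $d$ and the Wasserstein distance $W=W_1$ refer to $g_o$. Constants depend only on the shrinker. Put
$$D=\operatorname{diam}(M,g_o),\qquad L=\Delta_{g_o}-\nabla f_o\cdot\nabla,\qquad P_r=e^{rL}.$$
For a probability measure $\pi$, define $\pi P_r$ by $\int\varphi\,d(\pi P_r)=\int P_r\varphi\,d\pi$. Since $L$ is symmetric with respect to $m$, we have $mP_r=m$.

**Lemma 2.** *If $\varphi$ is smooth and $|\nabla\varphi|\le1$, then*
$$\|\nabla P_r\varphi\|_\infty\le e^{-r/2},\qquad\int_0^\infty\|\nabla^2P_r\varphi\|_\infty\,dr\le C .$$

*Proof.* Let $u=P_r\varphi$. Bochner's formula and the soliton equation give
$$(\partial_r-L)|\nabla u|^2=-2|\nabla^2u|^2-|\nabla u|^2 .$$
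The first bound follows from the maximum principle.

The commutator of $\nabla^2$ and $L$, applied to $u$, is linear in $\nabla u$ and $\nabla^2u$ with fixed smooth coefficients. So for some $K\ge0$,
$$(\partial_r-L)|\nabla^2u|^2\le K\big(|\nabla^2u|^2+|\nabla u|^2\big).$$
Hence $r|\nabla^2u|^2+(K+1)|\nabla u|^2$ is a subsolution for $r\le1$, and $|\nabla^2u|\le\sqrt{(K+1)/r}$ there. For $r\ge1$, apply this to $u=P_1(P_{r-1}\varphi)$ to get $|\nabla^2u|\le\sqrt{K+1}\,e^{-(r-1)/2}$. Both bounds are integrable. ∎

We now pass to logarithmic time:
$$t(s)=-e^{-s},\qquad \tilde g_s=e^sg_{t(s)},\qquad \partial_s\tilde g=\tilde g-2\operatorname{Ric}_{\tilde g}.$$
A *gauge* is a smooth family of diffeomorphisms $\psi_s$ of $M$. It determines metrics $h_s$, vector fields $V_s$ and operators $L_s$ by
$$h_s=\psi_s^*\tilde g_s,\qquad \partial_s\psi_s=-d\psi_s(V_s),\qquad L_s=\Delta_{h_s}-V_s .$$
If $u_s=w_{t(s)}\circ\psi_s$, the chain rule gives $(\partial_s-L_s)u=e^{-s}\big((\partial_t-\Delta_{g_t})w\big)\circ\psi_s$. By (1), the pullback $\rho_s$ under $\psi_s$ of any conjugate heat flow therefore satisfies
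$$\frac d{ds}\int u\,d\rho_s=\int(\partial_s-L_s)u\,d\rho_s . \tag{3}$$

For the soliton flow we always use the gauge $\Phi_{-s}$, in which $h_s=g_o$, $V_s=\nabla f_o$ and $L_s=L$. In this gauge $\mu^o$ is the constant measure $m$, and the conjugate heat kernel based at $(y,s')$ is $\delta_yP_{s'-s}$.

Call a gauge *$\varepsilon$-close* on an interval if, throughout that interval,
$$\|h_s-g_o\|_{C^1}+\|V_s-\nabla f_o\|_{C^0}\le\varepsilon . \tag{4}$$

**Proposition 3.** *Let $g$ be any Ricci flow on $M$ over $[-A,0)$, and let $\mu$ be any conjugate heat flow on it. Let $0<\delta<A$ and $0<\varepsilon\le\frac12$. If $g$ has an $\varepsilon$-close gauge on $[a,b]=[-\log A,-\log\delta]$, then*
$$\operatorname{dist}_{\mathbb F}^{[-A,-\delta]}\big((g,\mu),(g^o,\mu^o)\big)\le C\big(\varepsilon\sqrt A+\sqrt\delta\big).$$

*Proof.* We identify the time slices of both flows with $M$ through their gauges. By (4),
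$$|(L-L_s)u|\le C\varepsilon\big(|\nabla u|+|\nabla^2u|\big),\qquad |d_{h_s}-d|\le\varepsilon D. \tag{5}$$

*The key inequality.* Let $a\le s\le s'\le b$. Let $\rho$ be a conjugate heat flow of $g$, written in the gauge and weakly continuous on $[s,s']$. We claim that for every probability measure $\pi$,
$$\boxed{\,W(\rho_s,\pi P_{s'-s})\le C_0\,\varepsilon+e^{-(s'-s)/2}\,W(\rho_{s'},\pi).\,} \tag{6}$$
Take a smooth $\varphi$ with $|\nabla\varphi|\le1$, and integrate (3) with $u_{s+r}=P_r\varphi$. This gives
$$\int\varphi\,d(\rho_s-\pi P_{s'-s})=\int_0^{s'-s}\!\!\int(L_{s+r}-L)P_r\varphi\;d\rho_{s+r}\,dr+\int P_{s'-s}\varphi\;d(\rho_{s'}-\pi).$$
By (5) and Lemma 2, the first term is at most $C_0\varepsilon$ and the second is at most $e^{-(s'-s)/2}W(\rho_{s'},\pi)$. Such $\varphi$ are uniformly dense among the $1$-Lipschitz functions, so Kantorovich duality gives (6).

We apply (6) twice. First let $\rho_s=\nu_{x,s';s}$ be a conjugate heat kernel and $\pi=\delta_y$. Then
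$$W(\nu_{x,s';s},\delta_yP_{s'-s})\le C_0\varepsilon+e^{-(s'-s)/2}d(x,y). \tag{7}$$
Next let $\rho_s=m_s:=\psi_s^*\mu_{t(s)}$, $\pi=m$ and $s'=b$. Any two probability measures are at distance at most $D$, so
$$W(m_s,m)\le C_0\varepsilon+De^{-(b-s)/2}. \tag{8}$$

*The $\mathbb F$-distance.* The two slices at time $t(s)$ are $(M,e^{-s/2}d_{h_s})$ and $(M,e^{-s/2}d)$. Let $Z_{t(s)}$ be their disjoint union. Define the distance from $x$ in the first to $y$ in the second to be
$$e^{-s/2}\Big(\varepsilon D+\inf_{z\in M}\big[d_{h_s}(x,z)+d(z,y)\big]\Big).$$
The triangle inequality holds by (5). Taking $z=x$ shows that $W_1^{Z_{t(s)}}\le e^{-s/2}(\varepsilon D+W)$ between a measure on the first slice and a measure on the second.

Let $q_{t(s')}$ be a $d$-optimal coupling of $m_{s'}$ and $m$. By (7) and then (8), the left side of (2) at times $t(s)\le t(s')$ is at most
$$e^{-s/2}(D+C_0)\varepsilon+e^{-s'/2}\,W(m_{s'},m)\le(D+2C_0)\,\varepsilon\sqrt A+D\sqrt\delta .$$
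Take $N=(-\delta,0)$ and $r=(D+2C_0)\varepsilon\sqrt A+(D+1)\sqrt\delta$. Then $|N|\le r^2$ and (2) holds. ∎

## 3. Existence of close gauges

Let $H_\sigma=(-\infty,-\sigma]$ in the ancient case and $H_\sigma=[\sigma,\infty)$ in the singular case. From now on, $c$ and $C$ denote positive constants depending only on the shrinker and $\beta$.

**Proposition 4.** *Assume (H). For all sufficiently large $\sigma$, the flow has a $C\sigma^{-\beta}$-close gauge on $H_\sigma$.*

*Proof.* Put $\ell=k+1$, and let $\mathcal B$ be the set of smooth metrics $g$ with $\|g-g_o\|_{C^\ell}\le\omega$. Analytic maps are locally Lipschitz, so we can fix $\omega\in(0,\frac12]$ such that $\mathcal B\subset\mathcal U$ and
$$\|f_g-f_o\|_{C^{k,\gamma}}\le C\|g-g_o\|_{C^\ell}\qquad(g\in\mathcal B). \tag{9}$$
The $C^\ell$-norms defined by metrics in $\mathcal B$ are uniformly equivalent.

Since $\boldsymbol\mu$ is bounded on $\mathcal B$, the inequality in (SW) remains true there if $\alpha$ is increased. So we may assume $\alpha>\frac12$, keeping $\beta<\frac{1-\alpha}{2\alpha-1}$. Define $\kappa$ and $\eta$ by
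$$\kappa=\beta(2\alpha-1),\qquad (1+\eta)\alpha=1-\kappa.$$
Then $0<\kappa<1-\alpha$ and $0<\eta<1$.

Let $s_i=-\log\tau_i$ and $E(s)=\boldsymbol\mu(\tilde g_s)-\boldsymbol\mu(g_o)$. By Perelman's monotonicity $E$ is nondecreasing, and by (B) $E(s_i)\to0$. So $E$ does not change sign, and $|E|$ decreases to $0$ as $|s|\to\infty$ in $H_\sigma$.

*Step 1: speed.* Put $\Lambda=1+\sup_{g\in\mathcal B}\max|\mathrm{Rm}_g|$. Call $s$ *good* if $\tilde g_s$ is isometric to a metric in $\mathcal B$ and $|\mathrm{Rm}_{\tilde g}|\le\Lambda$ on $[s-1,s]$. By (B), $s_i$ is good for large $i$.

Near a good time the minimizer $f=f_{\tilde g_s}$ is defined. It is smooth in space and time, by (SW) and elliptic regularity for its equation
$$2\Delta f-|\nabla f|^2+R+f-n=\boldsymbol\mu(\tilde g_s).$$
Write $S=S_{\tilde g_s}$. At good times, Perelman's first variation formula and (SW) give
$$E'=2\|S\|_2^2\ge c|E|^{2\alpha}. \tag{10}$$

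At good times, Shi's estimates bound all derivatives of the curvature uniformly. By (9) and elliptic estimates, the same holds for $f$, and hence for $S$. Sobolev embedding and interpolation [Ha, §12], followed by (SW) and (10), then give
$$\|S\|_{C^\ell(\tilde g_s)}\le C\|S\|_2^{1-\eta}=C\,\frac{\|S\|_2^2}{\|S\|_2^{1+\eta}}\le C\,E'\,|E|^{\kappa-1} \tag{11}$$
where $E\ne0$. Where $E=0$ it has an extremum, so $E'=0$ and $S=0$.

*Step 2: trapping.* For each $i$, define a gauge near $s_i$ by
$$\partial_s\psi_s=-\big(\nabla^{\tilde g_s}f_{\tilde g_s}\big)\circ\psi_s,\qquad\psi_{s_i}=\chi_i .$$
Then $\partial_sh_s=-2S_{h_s}$ and $V_s=\nabla^{h_s}f_{h_s}$. By (B), $e_i:=\|h_{s_i}-g_o\|_{C^\ell}\to0$. Integrating (11), we get
$$\|h_s-g_o\|_{C^\ell}\le e_i+C_1\max\{|E(s_i)|,|E(s)|\}^\kappa, \tag{12}$$
provided all times between $s_i$ and $s$ are good and $h$ lies in $\mathcal B$ at those times.

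Choose $\sigma_1>0$ with $C_1|E|^\kappa\le\omega/4$ on $H:=H_{\sigma_1}$. Consider only $i$ so large that $s_i$ is good, $s_i\in H$ and $e_i\le\omega/4$. The right side of (12) is then at most $\omega/2$ on $H$.

The gauge cannot cease to exist while $\|h_s-g_o\|_{C^\ell}\le\omega/2$. Indeed, this bound implies $\psi_s^*\tilde g_{s'}\in\mathcal B$ for $|s'-s|$ small, uniformly for $s$ in compact intervals. So the generating vector field extends smoothly.

First run the gauge forward from $s_i$ within $H$. As long as $h$ stays in $\mathcal B$, every time reached is good, because the curvature bound holds on both $[s_i-1,s_i]$ and $[s_i,s]$. Hence (12) applies, and $h$ never reaches the boundary of $\mathcal B$. So all $s\in H$ with $s\ge s_i$ are good.

In the ancient case $s_i\to-\infty$, so all of $H$ is good. In the singular case the same holds after increasing $\sigma_1$. The continuity argument now also runs backward from $s_i$. Thus, for every large $i$, the $i$-th gauge exists and satisfies (12) on all of $H$.

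*Step 3: decay.* By (10), $\frac{d}{d|s|}|E|^{1-2\alpha}\ge c$ on $H$ wherever $E\neq0$. Hence
$$|E(s)|^\kappa\le C(|s|-\sigma_1)^{-\beta}.$$
Given $\sigma\ge2\sigma_1$, choose $i$ so large that $s_i\in H_\sigma$ and $e_i\le\sigma^{-\beta}$. By (12), $\|h_s-g_o\|_{C^\ell}\le C\sigma^{-\beta}$ on $H_\sigma$. Since $V_s=\nabla^{h_s}f_{h_s}$, (9) also gives $\|V_s-\nabla f_o\|_{C^0}\le C\sigma^{-\beta}$. ∎

## 4. Proof of Theorem 1

Choose $\sigma_0$ so that Proposition 4 holds, with $C\sigma^{-\beta}\le\frac12$, for all $\sigma\ge\sigma_0$. Let $\sigma=|\log\lambda|\ge\max\{\sigma_0,\log A\}$.

Rescaling is a translation in logarithmic time:
$$e^sg^\lambda_{t(s)}=\tilde g_{s+2\log\lambda}.$$
If $s\in[-\log A,\sigma]$, then $|s|\le\sigma$, so $s+2\log\lambda\in H_\sigma$. By Proposition 4, $g^\lambda$ therefore has a $C\sigma^{-\beta}$-close gauge on $[-\log A,\sigma]$. Proposition 3 with $\delta=e^{-\sigma}\le1/A$ gives
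$$\operatorname{dist}_{\mathbb F}^{[-A,-1/A]}\big((g^\lambda,\mu^\lambda),(g^o,\mu^o)\big)\le C\big(\sqrt A\,\sigma^{-\beta}+e^{-\sigma/2}\big)\le C\sqrt A\,|\log\lambda|^{-\beta}.\qquad∎$$

**Remark.** If (SW) holds with $\alpha=\frac12$, then (10) holds with that exponent, and $|E(s)|\le Ce^{-c(|s|-\sigma_1)}$. Choosing $e_i\le e^{-\sigma}$ in Step 3 yields a $Ce^{-c\sigma}$-close gauge. The bound in Theorem 1 then improves to the power rate $C\sqrt A\,\min\{\lambda,\lambda^{-1}\}^{c}$.
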